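# An H-theorem for the BGK gas between reservoirs at different temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Esposito, Lebowitz, Marra and Mouhot conjectured that a gas on a torus, coupled uniformly to reservoirs at different temperatures, has no spatially non-uniform steady state. For the nonlinear BGK equation this was known only for weak nonlinearity. In dimension one we prove it for all parameters, and we construct a Lyapunov functional showing that every finite-entropy solution converges exponentially to the non-Maxwellian steady state. In every dimension and for all parameters, we prove that steady states without convection are uniform. This settles uniqueness in all dimensions for the centred BGK model, for which the conjecture was stated in precise form. We also prove global exponential convergence in every dimension when collisions dominate. Finally, we show that uniqueness can fail if the collision frequency is any positive power of the temperature.

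## 1. Introduction

### The model

Let $\Lambda=(\mathbb R/L\mathbb Z)^d$. Averages $\langle\cdot\rangle$, norms and convolutions on $\Lambda$ use normalized Lebesgue measure. Let $m_{u,T}$ be the Gaussian density on $\mathbb R^d$ with mean $u$ and covariance $T\,\mathrm{Id}$, and put $m_T=m_{0,T}$ and $m=m_1$. For $f(x,v)\ge0$ define
$$(\rho,j,E)=\int(1,v,|v|^2)f\,dv,\qquad u=j/\rho,\qquad P=\rho T=(E-\rho|u|^2)/d .$$
The thermostatted BGK equation is
$$\partial_tf+v\cdot\nabla_xf=\alpha(M-f)+\sum_{i=1}^n\eta_i(\rho\, m_{T_i}-f),$$
where $\alpha,\eta_i,T_i>0$. We treat both versions in the literature:

* the **standard model** of [1], with $M=M_f:=\rho\,m_{u,T}$;
* the **centred model** of [2], with $M=\rho\,m_{E/(d\rho)}$.

Put $\eta=\sum\eta_i$, $p_i=\eta_i/\eta$ and $G=\sum p_im_{T_i}$. Choose units so that $\alpha+\eta=1$, $\sum p_iT_i=1$ and $\langle\rho\rangle=1$. The equation becomes
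$$\partial_tf+v\cdot\nabla_xf+f=\alpha M+\eta\rho G. \tag{1}$$
Its only spatially uniform steady state is
$$f_\infty=\alpha m+\eta G,$$
which is not Maxwellian unless all the $T_i$ coincide.

Write $H(\cdot|\cdot)$ for relative entropy and $L^1_2=L^1((1+|v|^2)\,dx\,dv)$. A **solution** is a nonnegative $f\in C([0,\infty);L^1_2)$ with $\langle\rho\rangle=1$ which satisfies (1) in Duhamel form and has $H(f(t)|m)$ locally bounded. This is the usual finite-entropy class for BGK equations; see [8] for the existence theory. Our results apply to every such solution.

A **steady state** is a nonnegative, time-independent distributional solution $f\in L^1_2$ with $\langle\rho\rangle=1$. No entropy bound is assumed for steady states.

### Previous results

Spatially homogeneous gases with several reservoirs were studied in [3]. In [1] it was conjectured that no non-uniform steady states exist. This was proved there only after replacing the local temperature by the global one, which makes the equation effectively linear.

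In [2] the conjecture was stated for the centred model with two reservoirs of equal rate. It says that for all $\alpha$ and every temperature difference the steady state is unique, uniform and stable. It was formulated for $d=1$ and expected in higher dimensions. For $d=1$, that paper proves stability under small perturbations for all $\alpha$. It proves uniqueness for **small** $\alpha$, among states with $\rho\in L^p$ for some $p>1$, and notes that this extends to states depending on one space coordinate.

Later work treats space-dependent thermostats for the BGK [4], Fokker–Planck [5] and Boltzmann [6] equations, again with weak nonlinearity. The obstacle, stressed in [1, 2, 6], is the lack of an entropy principle. Even without reservoirs, exponential relaxation of large BGK solutions in three dimensions has required small initial entropy or an assumed uniform density bound; see [7].

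### New results

Let $\gamma_s$ be the density on $\Lambda$ of $sV$ modulo $L$, where $V$ has law $G$. Define
$$\delta_s=\min_\Lambda\gamma_s,\qquad \delta=\int_0^\infty e^{-s}\delta_s\,ds\in(0,1).$$

**Theorem 1 (global convergence for all parameters).** *Let $d=1$. For either model, all $\alpha\in(0,1)$, all $L$ and all reservoirs, every solution satisfies*
$$H(f(t)|f_\infty)\le C\,\big(1+H(f_0|m)\big)\,e^{-\lambda t}, \tag{2}$$
*where $C=C(\alpha,L,G)$ and*
$$\lambda=\min\Big\{\frac{\eta\delta^2}{6},\ \frac{4\delta}{L(L+4)}\Big\}.$$

By Pinsker's inequality, (2) implies exponential convergence in $L^1$.

**Theorem 2 (uniqueness for all parameters and dimensions).** *Let $d\ge1$, and let $\alpha\in(0,1)$, $L$ and the reservoirs be arbitrary.*

*(a) The only steady state of the centred model is $f_\infty$.*

*(b) A steady state of the standard model equals $f_\infty$ if $j\equiv0$, or if it depends on only one space coordinate. In particular, $f_\infty$ is the only steady state when $d=1$.*

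Theorems 1 and 2 prove the one-dimensional conjecture of [2], with global stability in place of local stability. They also prove its uniqueness assertion in every dimension.

**Theorem 3 (global convergence in every dimension).** *For all $d$, $L$ and all reservoirs there are $0<\alpha_0\le\alpha_1<1$ with the following property. If $\alpha\le\alpha_0$ or $\alpha\ge\alpha_1$, then every solution of either model satisfies (2), with $C,\lambda>0$ depending only on $d,\alpha,L,G$. In particular, $f_\infty$ is then the only steady state of finite entropy.*

The range $\alpha\ge\alpha_1$ is the strongly nonlinear, collision-dominated regime.

The last theorem shows that uniqueness does not follow merely from the conservation laws and the H-theorem for the collision operator. For real $a,b$, consider
$$v\cdot\nabla_xf=\nu\,(M_f-f)+\eta(\rho G-f),\qquad \nu=\alpha\rho^aT^b,\qquad\langle\rho\rangle=1 . \tag{3}$$
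This equation always has the solution $f_\infty$.

**Theorem 4 (constant collision frequency is critical).** *Let $\alpha\in(0,1)$.*

*(a) If $b>a$, then in every dimension there are two reservoirs and a length $L$ for which (3) has a spatially non-uniform solution with continuous positive $\rho$ and $T$.*

*(b) If $d=1$ and $0\le a-b\le1$, then for all $L$ and all reservoirs, $f_\infty$ is the only solution of (3) with $\rho$ and $T$ bounded above and away from zero.*

Part (b) includes the physical frequencies $\nu\propto\rho T^b$ with $0\le b\le\frac12$.

**What is not proved.** For $d\ge2$ and $\alpha_0<\alpha<\alpha_1$, we do not prove stability, and we do not exclude steady states of the standard model with $j\not\equiv0$. We do not treat the Fokker–Planck model of [1].

### Method

We split the gas according to whether a particle's last collision was with the gas or with a reservoir. The first part is measured by Boltzmann's entropy. The second is measured by the Burg entropy, $-\log$, weighted by kinetic energy. A Cauchy–Schwarz inequality then eliminates the reservoir temperatures from the entropy balance.

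What remains is essentially the correlation $\langle\rho\log P\rangle$ between density and pressure. In dimension one it is controlled by a periodic version of the interaction functional of Bony and Cercignani [9]. For steady states in higher dimensions we bound it from both sides, using longitudinal and transverse velocities separately.

## 2. Preliminaries

Put $\Phi(z)=z\log z-z+1$ and $\Psi(z)=z-1-\log z$. Define
$$h(\phi|\chi)=\int\chi\,\Phi(\phi/\chi)\,dv,\qquad H(\phi|\chi)=\langle h(\phi|\chi)\rangle,\qquad H(\rho)=\langle\Phi(\rho)\rangle .$$
For $\phi(v)\ge0$ with macroscopic fields $\rho,u,T$, let
$$I(\phi)=h(M_\phi|m)=\Phi(\rho)+\rho\,\iota(u,T),\qquad \iota(u,T)=\tfrac12|u|^2+\tfrac d2\Psi(T),$$
with $I(0)=1$. By Gibbs' principle, $I(\phi)$ is the minimum of $h(\cdot|m)$ over functions with the same $(\rho,j,E)$ as $\phi$. Hence $I$ is convex and $I(\phi)\le h(\phi|m)$.

For a solution, set $\mathcal H(t)=\langle I(f(t))\rangle$. The centred Maxwellian minimizes $h(\cdot|m)$ under fewer constraints than $M_f$. Thus in both models
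$$H(\rho)\le H(M|m)\le\mathcal H\le H(f|m).$$
Convexity in Duhamel's formula and Gronwall's lemma give
$$H(f(t)|m)\le H(f_0|m)+t\,h(G|m). \tag{4}$$

Write $\gamma_s=\delta_s+(1-\delta_s)\tilde\gamma_s$, where $\tilde\gamma_s$ is a probability density. For any $\rho\ge0$ with $\langle\rho\rangle=1$, this gives the Doeblin bounds
$$\gamma_s*\rho\ge\delta_s,\qquad H(\gamma_s*\rho)\le(1-\delta_s)H(\rho),\qquad\|\gamma_s*\rho-1\|_1\le(1-\delta_s)\|\rho-1\|_1 . \tag{5}$$

Let $S_s\phi(x,v)=\phi(x-sv,v)$. Duhamel's formula reads $f=\alpha g+\eta Gr$, where
$$g(t)=\frac{e^{-t}}{\alpha}S_tf_0+\int_0^te^{-s}S_sM(t-s)\,ds,\qquad r(t,x,v)=\int_0^te^{-s}\rho(t-s,x-sv)\,ds .$$
Along almost every characteristic, $g$ and $r$ are absolutely continuous, with derivatives $M-g$ and $\rho-r$. Put
$$\bar r=\int Gr\,dv=\int_0^te^{-s}\gamma_s*\rho(t-s)\,ds .$$
By (5),
$$\rho(t)\ge\eta\bar r(t)\ge\eta\int_0^te^{-s}\delta_s\,ds . \tag{6}$$
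In particular $\rho$, $T$, $M$ and $g$ are positive almost everywhere for $t>0$.

Finally, let $N_0=1+H(f_0/\alpha|m)$, so that $N_0\le C_\alpha(1+H(f_0|m))$, and define
$$\mathcal N(t)=e^{-t}N_0+\int_0^te^{-s}\mathcal H(t-s)\,ds .$$
Then $\mathcal N'=\mathcal H-\mathcal N$. Jensen's inequality gives
$$H(g|m)\le\mathcal N,\qquad\langle\Phi(r(t,\cdot,v))\rangle\le\mathcal N\quad\text{for every }v. \tag{7}$$
By joint convexity of relative entropy,
$$H(f|f_\infty)\le\alpha H(g|m)+\eta H(Gr|G)\le\mathcal N .$$
To prove (2), it therefore suffices to show that $\mathcal N(t)\le CN_0e^{-\lambda t}$.

## 3. Proof of Theorem 1

Let $d=1$. By (6) there is $t_0=t_0(L,G)$ such that $r\ge\eta\delta/2$ for $t\ge t_0$. We work on $[t_0,\infty)$.

### Step 1. A pointwise inequality

**Lemma 5.** *For almost every $(t,x)$,*
$$\frac{2\alpha}{\eta}\big[I(f)-h(g|m)\big]+\int v^2G\,\Psi'(r)(\rho-r)\,dv\le3\Phi(\bar r)-3\Phi(\rho)+\rho\log P+1-E .$$

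*Proof.* Let $\ell=\log(M_f/m)$, so that
$$2\ell=\log(\rho^2/T)-(v-u)^2/T+v^2 .$$
Since $\ell$ is a quadratic polynomial, $\int(M_f-f)\ell\,dv=0$. Convexity of $\Phi$ and the identity $f=\alpha g+\eta Gr$ give
$$\alpha\big[I(f)-h(g|m)\big]\le\alpha\int(M_f-g)\ell\,dv=\eta\int(Gr-M_f)\ell\,dv .$$
Set
$$A=\int(v-u)^2\,G\,r\,dv,\qquad B=\int\frac{v^2G}{r}\,dv .$$
Direct computation gives
$$2\int(Gr-M_f)\ell\,dv=(\bar r-\rho)\log\frac{\rho^2}T-\frac AT+\rho+\int v^2Gr\,dv-E,$$
$$\int v^2G\,\Psi'(r)(\rho-r)\,dv=\rho-\int v^2Gr\,dv-\rho B+1 .$$
The left side of the lemma is therefore at most
$$(\bar r-\rho)\log\frac{\rho^2}{T}-\frac AT-\rho B+2\rho+1-E. \tag{8}$$

By the Cauchy–Schwarz inequality,
$$AB\ge\Big(\int v(v-u)G\,dv\Big)^2=1 .$$
Using also $z\ge\bar r+\bar r\log(z/\bar r)$ for $z>0$, we get
$$\frac AT+\rho B\ge2\sqrt{\rho/T}\ge2\bar r+\bar r\log\frac\rho T-2\bar r\log\bar r .$$
Since $\rho^2/T=\rho^3/P$, the expression (8) is at most
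$$\bar r\log\rho+2\bar r\log\bar r-2\bar r-3\rho\log\rho+\rho\log P+2\rho+1-E .$$
The inequality $\bar r\log\rho\le\bar r\log\bar r-\bar r+\rho$ completes the proof. ∎

### Step 2. The entropy balance

Define the weighted Burg entropy
$$\mathcal U=\Big\langle\int v^2G\,\Psi(r)\,dv\Big\rangle .$$
On $[\eta\delta/2,\infty)$ the function $\Psi$ is Lipschitz and $\Psi''\le\frac2{\eta\delta}\Phi''$. The chain rule along characteristics and (7) give
$$\mathcal U'=\Big\langle\int v^2G\,\Psi'(r)(\rho-r)\,dv\Big\rangle,\qquad 0\le\mathcal U\le\frac{2}{\eta\delta}\,\mathcal N .$$

Next let $K(s)=\int_s^\infty e^{-\sigma}(1-\delta_\sigma)\,d\sigma$ and
$$\mathcal R(t)=e^{-t}+\int_0^tK(s)H(\rho(t-s))\,ds .$$
Then $0\le\mathcal R\le\mathcal N$. By Jensen's inequality and (5),
$$H(\bar r(t))\le e^{-t}+\int_0^te^{-s}(1-\delta_s)H(\rho(t-s))\,ds .$$
Since $K(0)=1-\delta$, it follows that
$$\mathcal R'\le(1-\delta)H(\rho)-H(\bar r).$$

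Put $X=\langle\rho\log P+1-E\rangle$. The formula for $I$ shows that $X=3H(\rho)-2\mathcal H$. Average Lemma 5 in $x$ and use $\mathcal N'\le\mathcal H-H(g|m)$, which follows from (7). We obtain
$$\Big(\frac{2\alpha}\eta\mathcal N+\mathcal U+3\mathcal R\Big)'\le X-3\delta H(\rho)=(1-\delta)X-2\delta\mathcal H . \tag{9}$$

### Step 3. The interaction functional

In the sense of distributions,
$$\partial_t\rho+\partial_xj=0,\qquad\partial_tj+\partial_xE=-\kappa j,$$
where $\kappa=\eta$ in the standard model and $\kappa=1$ in the centred model. Let $W$ be the periodic primitive of $\rho-1$ with mean zero, so that $\partial_tW=\langle j\rangle-j$. Define
$$\mathcal B=\frac\kappa2\langle W^2\rangle-\langle jW\rangle .$$

**Lemma 6.** *For $t_1<t_2$ we have $\mathcal B(t_2)-\mathcal B(t_1)\le-\int_{t_1}^{t_2}X\,dt$. Moreover, $\mathcal B$ is bounded below and $|\mathcal B|\le(L+L^2/4)\mathcal H$.*

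*Proof.* Convolve $\rho,j,E$ in $x$ with a nonnegative mollifier. The two balance laws are linear and are preserved. For the mollified fields, integration by parts gives
$$\mathcal B'=\langle E\rangle-\langle\rho E-j^2\rangle-\langle j\rangle^2 .$$
The mollified fields are moments of a nonnegative function, so $\rho E-j^2\ge0$ for them.

Integrate in time and remove the mollifier. At each time $W$ converges uniformly and $j$ converges in $L^1$. Since $\rho E-j^2=\rho P$, Fatou's lemma gives
$$\mathcal B(t_2)-\mathcal B(t_1)\le\int_{t_1}^{t_2}\langle E-\rho P\rangle\,dt .$$
The first claim follows from $\rho P\ge\rho+\rho\log P$.

Next, $\|W\|_\infty\le\frac L2\|\rho-1\|_1\le L$ and $\|j\|_1^2\le\langle\rho u^2\rangle\le\langle E\rangle$. The energy is bounded because $\langle E\rangle'=\eta(1-\langle E\rangle)$. Hence $\mathcal B$ is bounded below. The last claim follows from $\|\rho-1\|_1^2\le2\mathcal H$ and $\langle\rho u^2\rangle\le2\mathcal H$. ∎

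### Step 4. The H-theorem

Define
$$\boxed{\ \mathcal L=\Big(\frac{2\alpha}\eta+\delta\Big)\mathcal N+\mathcal U+3\mathcal R+(1-\delta)\mathcal B\ }$$
By (9), Lemma 6 and $\mathcal N'=\mathcal H-\mathcal N$,
$$\mathcal L(t_2)+\delta\int_{t_1}^{t_2}(\mathcal H+\mathcal N)\,dt\le\mathcal L(t_1)\qquad(t_0\le t_1<t_2). \tag{10}$$
The bounds on the four terms give
$$|\mathcal L|\le C_1(\mathcal H+\mathcal N),\qquad C_1=\max\Big\{\frac6{\eta\delta},\,L+\frac{L^2}4\Big\}.$$

Since $\mathcal L$ is bounded below, $Y(t)=\int_t^\infty(\mathcal H+\mathcal N)\,ds$ is finite. Hence $\mathcal L\to0$ along some sequence of times tending to infinity. Letting $t_2$ run through this sequence in (10) gives
$$\delta Y\le\mathcal L\le-C_1Y'\quad\text{almost everywhere}.$$
Thus $Y(t)\le\delta^{-1}\mathcal L(t_0)e^{-\lambda(t-t_0)}$ with $\lambda=\delta/C_1$.

Finally, $\mathcal N(t+s)\ge e^{-s}\mathcal N(t)$, so $\mathcal N\le Y$. By (4), both $\mathcal L(t_0)$ and $\sup_{[0,t_0]}\mathcal N$ are at most $CN_0$. This proves Theorem 1. ∎

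## 4. Proof of Theorem 2

A steady state satisfies $f=\int_0^\infty e^{-s}S_sF\,ds$, where $F=\alpha M+\eta\rho G$. In terms of spatial Fourier coefficients,
$$\hat f(k,v)=\frac{\hat F(k,v)}{1+ik\cdot v}. \tag{11}$$
Taking moments of the equation gives $\operatorname{div}j=0$, $\langle j\rangle=0$ and $\langle E\rangle=d$.

### Step 1. Reduction to $j=0$

In the centred model $F$ is radial in $v$, so (11) shows that $\hat j(k)$ is parallel to $k$. It is also orthogonal to $k$. Hence $j=0$ and $M=M_f$.

In the standard model, suppose $f$ depends only on $x_1$ and $v$. Then $j_1$ is constant, hence zero. For $i\ge2$, multiply the integral equation by $v_i$ and integrate first over $v_2,\dots,v_d$. This gives $\|j_i\|_1\le\alpha\|j_i\|_1$, so $j_i=0$.

In all cases we may now assume that $j=0$, $M=\rho m_T$ and $\langle P\rangle=1$.

### Step 2. Separating longitudinal and transverse velocities

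Let $\mu_\theta(w)$ be the centred Gaussian density of variance $\theta$ in **one** variable $w\in\mathbb R$. Put
$$K_w=(1-w^2\Delta)^{-1}=\int_0^\infty e^{-s}e^{sw^2\Delta}\,ds .$$
This is convolution with a probability measure on $\Lambda$. For $d=1$ it was used in [2].

For measurable $\theta:\Lambda\to(0,\infty)$ define
$$Q_\theta\phi=\int_{\mathbb R}K_w\big(\phi\,\mu_\theta(w)\big)\,dw .$$
For a number $\theta>0$, decomposing $v$ along and across $k$ gives
$$\int\frac{m_\theta\,dv}{1+ik\cdot v}=\int\frac{\mu_\theta\,dw}{1+w^2|k|^2}=\int_0^\infty e^{-s-s^2\theta|k|^2/2}\,ds,$$
$$\int\frac{|v|^2m_\theta\,dv}{1+ik\cdot v}=\int\frac{(w^2+(d-1)\theta)\,\mu_\theta\,dw}{1+w^2|k|^2}.$$
The first identity shows that $Q_\theta$ is a Markov operator. It moves the mass at $x$ by a centred Gaussian step of covariance $s^2\theta(x)\,\mathrm{Id}$, where $s$ is exponentially distributed.

Define
$$\tilde g=K_w(\rho\mu_T(w)),\qquad\rho_g=\int\tilde g\,dw=Q_T\rho,\qquad P_g=\int w^2\tilde g\,dw,$$
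$$\bar r=\sum_ip_iQ_{T_i}\rho=\int_0^\infty e^{-s}\gamma_s*\rho\,ds,\qquad P_r=\sum_ip_i\int w^2\mu_{T_i}(w)K_w\rho\,dw,$$
$$P_\perp=\alpha Q_TP+\eta\sum_ip_iT_i\,Q_{T_i}\rho .$$
Inserting the two identities in (11) yields
$$\rho=\alpha\rho_g+\eta\bar r,\qquad dP=\alpha P_g+\eta P_r+(d-1)P_\perp. \tag{12}$$
By the definition of $K_w$, we have $\Delta P_g=\rho_g-\rho$ and $\Delta P_r=\bar r-\rho$. Thus $\alpha P_g+\eta P_r$ is harmonic on $\Lambda$. Its mean is one, so
$$\alpha P_g+\eta P_r=1,\qquad P=\frac1d+\frac{d-1}dP_\perp . \tag{13}$$

### Step 3. Integrability

The operator $Q_T$ has norm one on $L^1$. Its adjoint is dominated pointwise by $\sup_{\tau>0}e^{\tau\Delta}|\phi|$. By the maximal theorem, $Q_T$ is bounded on $L^2$. Interpolation gives $\alpha\|Q_T\|_{L^p\to L^p}<1$ for $p>1$ close to $1$.

Also $\|\gamma_s\|_p\le C(1+s^{-d(1-1/p)})$, so $\bar r\in L^p$ for $p$ close to $1$. By (12),
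$$\rho=\eta\sum_{l\ge0}(\alpha Q_T)^l\,\bar r\in L^p .$$
Hence $H(\rho)<\infty$. Since $P\ge1/d$ and $\log T\le T$, we have
$$-\rho\log d\le\rho\log P\le\rho\log\rho+P .$$
Therefore $Z:=\langle\rho\log P\rangle$ is finite.

### Step 4. The longitudinal inequality

We claim that
$$\alpha Z\le-3\eta\delta\,H(\rho). \tag{14}$$
Apply Gibbs' inequality to the probability densities $\tilde g$ and $\rho\mu_{1/\rho}$ on $\Lambda\times\mathbb R$. Then apply Jensen's inequality to $K_w$. This gives
$$\Big\langle\int\tilde g\log(\rho\mu_{1/\rho})\,dw\Big\rangle\le\Big\langle\int\tilde g\log\tilde g\,dw\Big\rangle\le\Big\langle\int\rho\mu_T\log(\rho\mu_T)\,dw\Big\rangle .$$
The outer integrals converge absolutely, by Step 3 and the bounds $\rho_g\le\rho/\alpha$ and $P_g\le1/\alpha$. Evaluating them gives
$$\langle3\rho_g\log\rho-\rho P_g\rangle\le3\langle\rho\log\rho\rangle-Z-1 .$$
Multiply by $\alpha$ and use (12) and (13):
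$$\alpha Z\le3\eta\langle(\bar r-\rho)\log\rho\rangle+\eta\big(1-\langle\rho P_r\rangle\big).$$
By Gibbs' inequality and (5),
$$\langle\bar r\log\rho\rangle\le H(\bar r)\le(1-\delta)H(\rho).$$
Moreover, $\langle\rho\,e^{\tau\Delta}\rho\rangle=\langle(e^{\tau\Delta/2}\rho)^2\rangle\ge1$ for every $\tau>0$. Hence $\langle\rho P_r\rangle\ge\sum p_iT_i=1$. This proves (14).

### Step 5. The transverse inequality

We claim that $Z\ge0$. For probability densities on $\Lambda$, write $D(\phi|\chi)=\langle\phi\log(\phi/\chi)\rangle$.

Let $\rho_\tau=e^{\tau\Delta}\rho$ and $0<\sigma\le\tau$. Concavity of the logarithm gives
$$\log\rho_\tau\ge e^{(\tau-\sigma)\Delta/2}\log\rho_{(\sigma+\tau)/2}.$$
By self-adjointness, $\langle\rho_\sigma\log\rho_\tau\rangle\ge H(\rho_{(\sigma+\tau)/2})\ge0$. Consequently
$$D(\rho_\sigma|\rho_\tau)\le H(\rho_\sigma)\le H(\rho). \tag{15}$$

The probability weights $p_iT_i$ on the set of temperatures stochastically dominate the weights $p_i$, because their ratio increases with $T_i$. There is therefore a coupling $\pi_{il}$, with marginals $p_i$ and $p_lT_l$, supported on $\{T_i\le T_l\}$. Joint convexity of $D$ and (15) give
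$$D\Big(\bar r\,\Big|\sum_lp_lT_lQ_{T_l}\rho\Big)\le\sum_{i,l}\pi_{il}\int_0^\infty e^{-s}D\big(\rho_{s^2T_i/2}\,\big|\,\rho_{s^2T_l/2}\big)\,ds\le H(\rho).$$
Markov operators decrease $D$, so
$$D(Q_T\rho|Q_TP)\le D(\rho|P)=H(\rho)-Z .$$
Joint convexity and (12) now give $D(\rho|P_\perp)\le H(\rho)-\alpha Z$. By (13) and convexity once more,
$$H(\rho)-Z=D(\rho|P)\le\frac1dH(\rho)+\frac{d-1}d\big(H(\rho)-\alpha Z\big).$$
This says that $(1-\alpha\frac{d-1}d)Z\ge0$, as claimed.

Together with (14), it forces $H(\rho)=Z=0$. Thus $\rho=1$ and $\langle\log P\rangle=0$. Since $\langle P\rangle=1$, we get $P=1$. Hence $F=f_\infty$, and so $f=f_\infty$. ∎

## 5. Proof of Theorem 3

We return to the notation of Section 2, with $d$ arbitrary. The first lemma controls the particles emitted by the reservoirs.

**Lemma 7.** *There is $C_G\ge1$, and for each $s_0>0$ there is $C(s_0)$ depending also on $d,L,G$, such that for all $\rho\ge0$ with $\langle\rho\rangle=1$,*
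$$\langle I(S_s(\rho G))\rangle\le C_GH(\rho)\quad(s\ge0),\qquad\langle I(S_s(\rho G))\rangle\le C(s_0)\|\rho-1\|_1^2\quad(s\ge s_0).$$

*Proof.* Since $H(S_s(\rho G)|G)=H(\rho)$, the first bound follows from $I(\phi)\le C_Gh(\phi|G)$. Factoring out the mass, it suffices to show that $\iota(u,T)\le C_Gh$ for every probability density $q$ with mean $u$, temperature $T$ and $h=h(q|G)$.

Let $\psi$ be $\pm v_i$ or $\pm(|v|^2-d)$. For small $\theta>0$ we have $\log\int e^{\theta\psi}G\,dv\le C\theta^2$. The entropy inequality then gives $\theta\int\psi q\,dv\le h+C\theta^2$. Optimizing in $\theta$ yields
$$|u|+\big||u|^2+d(T-1)\big|\le C(\sqrt h+h).$$
This proves $\iota\le Ch$ when $h$ is below some $h_0>0$. When $h\ge h_0$,
$$\iota\le h(q|m)=h+\int q\log\frac Gm\,dv\le h+C+\frac12\int|v|^2q\,dv\le C'h .$$

For the second bound, the moments $(\rho,j,E)$ of $S_s(\rho G)$ equal $\Gamma_s*\rho$, where
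$$\Gamma_s(z)=(L/s)^d\sum_{l\in\mathbb Z^d}(1,v_l,|v_l|^2)G(v_l),\qquad v_l=(z+lL)/s .$$
This kernel is continuous in $(s,z)$ and has mean $U_*=(1,0,d)$. It takes values in the open convex set $\{\rho>0,\ \rho E>|j|^2\}$. Being a Riemann sum, it tends uniformly to $U_*$ as $s\to\infty$.

For $s\ge s_0$, the values of $\Gamma_s$, and hence those of $\Gamma_s*\rho$, therefore lie in one compact convex subset of that open set. There $I$ is a smooth function of the moment vector $U$, with minimum $0$ at $U_*$. Thus $I\le C|U-U_*|^2$. Finally,
$$|\Gamma_s*\rho-U_*|=|\Gamma_s*(\rho-1)|\le C\|\rho-1\|_1 .\qquad∎$$

The second lemma is a phase-mixing estimate, uniform over all local Maxwellians. The use of free transport to control local Maxwellians is in the spirit of [7, 10], but no pointwise bounds are needed here.

**Lemma 8.** *For every $\varepsilon>0$ there is $\tau=\tau(\varepsilon,d,L)$ such that every local Maxwellian $M=\rho m_{u,T}$ with $\langle\rho\rangle=1$ satisfies*
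$$\Big\|\int S_\tau M\,dv-1\Big\|_1\le\varepsilon\sqrt{H(M|m)} .$$

*Proof.* Let $q_{u,T}$ be the density on $\Lambda$ of $\tau V$ modulo $L$, where $V$ has law $m_{u,T}$. Comparing $M$ with $\rho m$ bounds the left side by
$$\big\langle\rho\,\|q_{u,T}-q_{0,1}\|_1\big\rangle+\|q_{0,1}-1\|_1\|\rho-1\|_1 .$$
By Pinsker's inequality, the second term is at most $\frac\varepsilon2\sqrt{H(M|m)}$ for large $\tau$. Since $\langle\rho\sqrt\iota\rangle\le\sqrt{H(M|m)}$, it remains to show that for large $\tau$,
$$\|q_{u,T}-q_{0,1}\|_1\le\tfrac\varepsilon2\sqrt{\iota(u,T)}\quad\text{for all }u,T. \tag{16}$$

Choose $\theta\in(0,1)$ so small that the right side of (16) exceeds $2$ whenever $T\le\theta$. For $T>\theta$, write
$$q_{u,T}-q_{0,1}=(q_{0,\theta/2}-1)*(q_{u,T-\theta/2}-q_{0,1-\theta/2}).$$
The first factor tends to zero in $L^1$ as $\tau\to\infty$. The second has norm at most
$$\|m_{u,T-\theta/2}-m_{1-\theta/2}\|_{L^1(\mathbb R^d)}\le C\min\{1,|u|+|T-1|\}\le C'\sqrt{\iota(u,T)} .$$
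This proves (16). ∎

### The main inequality

Put $y=\|\rho-1\|_1$, $J=H(M|g)$ and $\mathcal I=\langle I(Gr)\rangle$. Along characteristics, the derivative of $m\Phi(g/m)$ is
$$(M-g)\log(g/m)=m\Phi(M/m)-m\Phi(g/m)-g\Phi(M/g).$$
Each term on the right has a sign, so we may integrate to get
$$\frac d{dt}H(g|m)+J\le\mathcal H-H(g|m).$$
Convexity of $I$ gives $\mathcal H\le\alpha H(g|m)+\eta\mathcal I$. Hence
$$\frac\alpha\eta\Big(\frac d{dt}H(g|m)+J\Big)+\mathcal H\le\mathcal I. \tag{17}$$
Take $s_0=1/(4C_G)$. By convexity and Lemma 7,
$$\mathcal I(t)\le e^{-t}+\int_0^te^{-s}\Big(C_G\mathbf 1_{s\le s_0}\mathcal H(t-s)+C(s_0)\,y(t-s)^2\Big)ds .$$

Let $0<\lambda\le\eta/8$. For a finite $t_1$, write $[\phi]=\int_0^{t_1}e^{\lambda t}\phi\,dt$. Then
$$[\mathcal I]\le2+\tfrac14[\mathcal H]+2C(s_0)[y^2].$$
Integration by parts and (7) give
$$\Big[\frac d{dt}H(g|m)\Big]\ge-N_0-\lambda[\mathcal N]\ge-2N_0-2\lambda[\mathcal H].$$
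Inserting these bounds in (17) yields
$$\frac\alpha\eta[J]+\frac12[\mathcal H]\le\frac{2N_0}{\eta}+C_*[y^2], \tag{18}$$
where $C_*=2C(s_0)$ does not depend on $\alpha$.

It suffices to absorb the last term. Indeed, we then have $[\mathcal H]\le CN_0$ uniformly in $t_1$, and the definition of $\mathcal N$ gives $\mathcal N(t)\le CN_0e^{-\lambda t}$.

### The case of $\alpha$ close to $1$

Assume $\alpha\ge\frac12$, so that $\|g\|_1\le2$. The inequality $3(z-1)^2\le(2z+4)\Phi(z)$ and Cauchy–Schwarz give $\|M-g\|_1\le2\sqrt J$.

Choose $\varepsilon$ with $2e\varepsilon^2C_*\le\frac14$, and take $\tau$ from Lemma 8. Compare $M(t+\tau)$ successively with $g(t+\tau)$, $S_\tau g(t)$ and $S_\tau M(t)$. Since the derivative of $g$ along characteristics is $M-g$, we obtain
$$y(t+\tau)\le2\sqrt{J(t+\tau)}+2\int_t^{t+\tau}\sqrt J\,ds+2\sqrt{J(t)}+\varepsilon\sqrt{\mathcal H(t)} .$$
Take $\lambda=\min\{\eta/8,1/\tau\}$. Square, integrate, and use $y\le2$ on $[0,\tau]$. This gives
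$$[y^2]\le C_\tau(1+[J])+2e\varepsilon^2[\mathcal H],$$
with $C_\tau$ depending only on $\tau$. The last term of (18) is absorbed as soon as $\alpha/\eta\ge C_*C_\tau$.

### The case of $\alpha$ close to $0$

Assume $\alpha\le\frac12$. Duhamel's formula, Pinsker's inequality and (5) give
$$y(t)\le2e^{-t}+\int_0^te^{-s}\Big(\alpha\sqrt{2\mathcal H(t-s)}+(1-\delta_s)\,y(t-s)\Big)ds .$$
Choose $\lambda\le1/16$ so small that $\int_0^\infty e^{-s+\lambda s/2}(1-\delta_s)\,ds\le1-\delta/2$. Minkowski's inequality gives
$$\tfrac\delta2[y^2]^{1/2}\le2+2\alpha[\mathcal H]^{1/2}.$$
Hence $[y^2]\le32\delta^{-2}(1+\alpha^2[\mathcal H])$. The last term of (18) is absorbed as soon as $128\,C_*\alpha^2\le\delta^2$. This proves Theorem 3. ∎

## 6. Proof of Theorem 4

Consider states that depend only on $x_1$ and $v$ and have $u=0$. Put $\beta=\nu/(\nu+\eta)$. Introduce $z\in\mathbb R/2\pi\mathbb Z$ by $dz=k(\nu+\eta)\,dx_1$, where the constant $k>0$ fixes the period. In this section $\langle\cdot\rangle$ denotes the average in $z$. Equation (3) and its mass constraint become
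$$kv_1\partial_zf+f=F:=\beta\rho\,m_T+(1-\beta)\rho\,G,\qquad\langle(1-\beta)(\rho-1)\rangle=0 . \tag{19}$$

### Part (a)

The mechanism is a kinetic form of Field's thermal instability [11]. Rare, very hot particles spread evenly and heat the gas at a rate proportional to $\nu$. If $b>a$, then at fixed pressure the hotter regions are heated more.

**A fixed-point problem.** Let $U=(\rho,P)$ be a pair of even continuous functions of $z$, uniformly close to $(1,1)$. Define $F$ by (19) with $T=P/\rho$. Let $\mathcal T_k(U)$ be the moments of $f=(1+kv_1\partial_z)^{-1}F$ against $(1,|v|^2/d)$. Since $F$ is even in $v_1$,
$$\mathcal T_k(U)=\int(1,|v|^2/d)\,(1-k^2v_1^2\partial_z^2)^{-1}F\,dv .$$
This map is continuous in $(k,U)$ and smooth in $U$. It is also compact, locally uniformly in $k>0$. Indeed, the contribution of $|v_1|\ge\epsilon$ is bounded in Lipschitz norm, and the rest is uniformly $O(\epsilon)$.

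Set
$$\mathcal F_k(U)=U-\mathcal T_k(U)+\big(\langle(1-\beta)(\rho-1)\rangle,\,0\big).$$
The first component of $U-\mathcal T_k(U)$ always has mean zero. So $\mathcal F_k(U)=0$ implies both the mass constraint and $U=\mathcal T_k(U)$.

In that case $f$ has density $\rho$ and energy $dP$. Its current $j_1$ is constant with mean zero, and the other components of $j$ vanish by symmetry. Thus $M_f=\rho m_T$, and $f$ solves (3) with $L=2\pi\langle1-\beta\rangle/(k\eta)$.

The only constant zero of $\mathcal F_k$ is $(1,1)$. It suffices to find another zero.

**Linearization.** Let a dot denote the first variation at $U=(1,1)$. On constants, the derivative of $\mathcal F_k$ is
$$(\dot\rho,\dot P)\mapsto\eta\,(\dot\rho,\ \dot P-\dot\rho),$$
which has positive determinant. On the mode $\cos lz$, $l\ge1$, it is the $2\times2$ matrix $\mathsf D(lk)$ defined by
$$\mathsf D(\xi)\dot U=\dot U-\int(1,|v|^2/d)\frac{\dot F}{1+\xi^2v_1^2}\,dv .$$
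The function $\det\mathsf D$ is real-analytic on $(0,\infty)$ and tends to $1$ at infinity.

Choose $G=(1-\epsilon)m_\epsilon+\epsilon m_{T_2}$ with $T_2=(1-\epsilon+\epsilon^2)/\epsilon$, so that the mean temperature is one. For fixed $\xi>0$, dominated convergence gives
$$\int(1,|v|^2/d)\frac{G}{1+\xi^2v_1^2}\,dv\longrightarrow(1,0)\qquad(\epsilon\to0).$$
Hence $\mathsf D(\xi)\to\mathsf D_0(\xi)$, where, with $F_1=\beta\rho m_T$,
$$\mathsf D_0(\xi)\dot U=\Big(\int\frac{\xi^2v_1^2\,\dot F_1}{1+\xi^2v_1^2}\,dv,\ \ \dot P-\frac1d\int\frac{|v|^2\dot F_1}{1+\xi^2v_1^2}\,dv\Big).$$
The variation of $\int v_1^2F_1\,dv=\beta P$ is
$$\omega=\alpha\eta(a-b)\dot\rho+\alpha(1+\eta b)\dot P .$$
The two rows of $\mathsf D_0(\xi)$ are $\xi^2\omega+O(\xi^4)$ and $\dot P-\omega+O(\xi^2)$. Therefore
$$\det\mathsf D_0(\xi)=\alpha\eta(a-b)\,\xi^2+O(\xi^4).$$
Since $b>a$, we can fix first a small $\xi$, and then a small $\epsilon$, so that $\det\mathsf D(\xi)<0$.

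**Bifurcation.** We use Krasnosel'skii's index argument [12]. Let $k_*=\sup\{\xi:\det\mathsf D(\xi)<0\}$. The determinant has finitely many zeros in $[k_*/2,\infty)$. So we can choose $k_-<k_*<k_+$ with
$$\det\mathsf D(k_-)<0,\qquad\det\mathsf D(lk_-)>0\ \ (l\ge2),\qquad\det\mathsf D(lk_+)>0\ \ (l\ge1).$$
The Leray–Schauder index of a nondegenerate zero is $(-1)^N$, where $N$ counts the negative eigenvalues of the derivative with algebraic multiplicity. Here it is the product of the signs of the determinants on the Fourier modes. The index of $(1,1)$ is thus $-1$ at $k_-$ and $+1$ at $k_+$.

By homotopy invariance of the degree, every sufficiently small sphere about $(1,1)$ contains a zero of $\mathcal F_k$ for some $k\in[k_-,k_+]$. This proves (a).

### Part (b)

The mass and momentum balances give $j=0$ and $P$ constant. The energy balance then gives $P=1$. Thus $\nu=\alpha\rho^{a-b}$, and (19) applies.

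Since $0\le a-b\le1$, the quantity $\beta$ is a nondecreasing function of $\rho$, and $\sigma=(1-\beta)\rho$ is a strictly increasing function of $\rho$. By (19), $\langle\sigma\rangle=\langle1-\beta\rangle$.

Write $f=g+Gr$, where
$$(1+kv\partial_z)g=\beta M_f,\qquad(1+kv\partial_z)r=\sigma,$$
and put $\bar r=\int Gr\,dv$. By periodicity, for each $v$,
$$\langle(\beta M_f-g)\log g\rangle=0,\qquad\langle\sigma/r\rangle=1 .$$
The first identity and monotonicity of the logarithm give
$$\Big\langle\int(\beta M_f-g)\log(\beta M_f)\,dv\Big\rangle\ge0 .$$
The functions $\beta M_f-g$ and $Gr-(1-\beta)M_f$ have the same moments up to order two. Since $T=1/\rho$, the last inequality becomes
$$0\le\big\langle(\bar r-\sigma)\log(\beta\rho^{3/2})\big\rangle-\frac12\int v^2G\,\big(\langle\rho r\rangle-\langle\sigma\rangle\big)\,dv. \tag{20}$$
By the inequalities of Cauchy–Schwarz, Chebyshev and Jensen, in that order,
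$$\langle\rho r\rangle=\langle\rho r\rangle\langle\sigma/r\rangle\ge\langle\sigma(1-\beta)^{-1/2}\rangle^2\ge\langle\sigma\rangle^2\langle(1-\beta)^{-1/2}\rangle^2\ge\frac{\langle\sigma\rangle^2}{\langle1-\beta\rangle}=\langle\sigma\rangle .$$
So the first term in (20) is nonnegative.

On the other hand, $\bar r=\chi*\sigma$ for an even, strictly positive probability density $\chi$. With $\ell=\log(\beta\rho^{3/2})$, that first term equals
$$-\tfrac12\big\langle\chi(z-z')\,(\sigma(z)-\sigma(z'))\,(\ell(z)-\ell(z'))\big\rangle_{z,z'} .$$
Both $\sigma$ and $\ell$ are strictly increasing functions of $\rho$, so this is negative unless $\rho$ is constant. Hence $\rho=T=1$ and $f=f_\infty$. ∎
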